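\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{The Injectivity Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\Gamma}}
\newcommand{\g}{{\gamma}}
\newcommand{\lm}{{\lambda}}
\newcommand{\ep}{{\epsilon}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\diam}{{\rm diam}\,}

\begin{document}

\title[Isospectral potentials]{Finiteness of isospectral potentials and
closed geodesics of equal length on Anosov manifolds}
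\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed Riemannian $n$--manifold with Anosov geodesic flow, for
example a closed hyperbolic manifold. We study the inverse spectral problem
for $\Delta+q$ with no assumption on the multiplicities of the lengths of
closed geodesics. Using power sums of the periods of $q$, which occur as
leading forms of the wave invariants, we prove that in every
finite--dimensional affine space of potentials only finitely many have a
given spectrum. For potentials of frequency at most $\Lambda$ their number
is at most $\exp(C\Lambda^n\log\Lambda)$. We also exclude isospectral
deformations in a dense Hilbert space of smooth potentials, and deformations
which are isospectral for infinitely many coupling constants.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $n\ge 2$,
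$\Delta$ its non--negative Laplacian, and $q$ a smooth real function on $M$.
The inverse spectral problem asks to what extent the eigenvalues of
$\Delta+q$ determine the potential $q$. On a circle the potentials with a
given spectrum form, in general, an infinite--dimensional torus \cite{MT}.
In negative curvature the situation is very different. Guillemin and Kazhdan
\cite{GK} proved that the spectrum determines $q$ on a negatively curved
surface with {\em simple length spectrum}, i.e. one on which a closed
geodesic shares its length only with its reverse. The same holds in all
dimensions \cite{CS}, and for all manifolds with Anosov geodesic flow
\cite{DS}; a magnetic version has recently been obtained in \cite{DF}. In
these results the spectrum gives a weighted sum of the integrals of $q$ over
the closed geodesics of each length, and the hypothesis reduces the sum to
one term.

Simplicity of the length spectrum is generic, but the classical examples do
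not have it. The multiplicities are unbounded on every closed hyperbolic
surface \cite{R} and $3$--manifold \cite{Ma}, and on arithmetic surfaces
they grow exponentially on average (see \cite{LS}). Without the hypothesis
uniqueness is false, as was shown by Brooks \cite{Br}. The weighted sums
may also lose infinitely many dimensions: in genus two they vanish for every
function which is odd under the hyperelliptic involution. What may survive
is the analogue of McKean's theorem \cite{McK}, by which only finitely many
hyperbolic metrics share a spectrum. Are isospectral sets of potentials
finite, or at least free of continuous deformations? They are compact if
$n\le3$ \cite{Bru}, but we know of no earlier answer, for any given
hyperbolic manifold, even within finite--dimensional families.

We call $M$ an {\em Anosov manifold} if its geodesic flow is Anosov. Our
main theorem answers the question for finite--dimensional families on all
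such manifolds, the arithmetic ones included.

\begin{theorem}\label{main}
Let $M$ be an Anosov manifold and $E\subset C^\infty(M)$ a
finite--dimensional subspace. There is a number $N(E)$ such that, for any
$q_0\in C^\infty(M)$, at most $N(E)$ potentials in $q_0+E$ have the same
spectrum.
\end{theorem}

Let $E_\Lambda$ be the span of the eigenfunctions of $\Delta$ with
eigenvalues at most $\Lambda^2$. For these spaces we obtain a counterpart of
Buser's bound for the number of isospectral hyperbolic surfaces
(\cite{Bu} Ch. 13).

\begin{theorem}\label{count}
There is a constant $C$ depending only on $M$ such that one can take
$N(E_\Lambda)\le\exp(C\Lambda^n\log\Lambda)$ for all $\Lambda\ge2$.
\end{theorem}

We also prove two rigidity theorems in infinite dimension. There are no
isospectral deformations among potentials whose eigenfunction expansions
converge fast enough (Theorem \ref{hilbert}), and no deformations of an
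arbitrary smooth potential which preserve the spectrum of $\Delta+tq$ for
infinitely many $t$ (Theorem \ref{coupling}). For the spectrum of a single
operator and arbitrary smooth potentials we do not settle the question. The
obstacle is explained at the end of the paper.

The method is to use all wave invariants at one length together. They are
polynomials in $q$ whose leading forms are power sums of the integrals of $q$
over closed geodesics, with positive weights (Theorem \ref{formula}). If
these power sums vanish at a {\em complex} potential, then all the integrals
vanish separately. The potential is then a coboundary for the geodesic flow,
and therefore zero. Thus the complex isospectral variety has no points at
infinity. Passing to leading forms in this way is the argument by which
Friedland \cite{Fr} proved finiteness in the additive inverse eigenvalue
problem for matrices; for discrete Schr\"odinger operators see \cite{Ka}.
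Moments of geodesic averages of $q$ first appeared as spectral invariants in
Weinstein's work on Zoll manifolds \cite{W}. The general structure of wave
invariants is known from \cite{DG}, \cite{Gu} and \cite{Z}, and we derive
directly the part of it that we need.

In \S\ref{operators} we recall the Hadamard parametrix and compute the
leading forms of its coefficients. Closed geodesics are described in
\S\ref{geodesics} as critical circles of a length function. The dynamical
input, including a finite Liv\v sic theorem, is collected in \S\ref{dyn}.
The power sum formula is proved in \S\ref{sums}, and Theorems \ref{main} and
\ref{count} in \S\ref{vanishing}. Infinite--dimensional families are the
subject of \S\ref{infinite}.

\section{Schr\"odinger operators on Anosov manifolds}\label{operators}

\subsection{Definitions}\label{defs}
Throughout the paper $M$ is an Anosov manifold, $SM$ its unit tangent
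bundle, and $\varphi_t$ the geodesic flow. We write $M=\G\backslash X$, where
$X$ is the universal cover, and denote the distance in $X$ by $r(x,y)$. By
Klingenberg's theorem \cite{Kl}, $M$ has no conjugate points. Hence the
exponential maps of $X$ are diffeomorphisms, all geodesics in $X$ are
minimizing, and $r$ is smooth off the diagonal.

Functions in $C^\infty(M)$ are real; complex ones form the space
$C^\infty(M,\C)$. We put $P_q=\Delta+q$, and use the same notation for the
lift of this operator to $X$. For real $q$ its eigenvalues on $M$, repeated
according to multiplicity, are denoted by $\lm_j(q)$. An {\em isospectral
set} consists of all $q\in C^\infty(M)$ with a given sequence of
eigenvalues.

\begin{definition}
A map $A$ from $C^\infty(M,\C)$ to a Fr\'echet space is called a {\em
polynomial of degree at most $k$} if
\[
A(q)=\sum_{j=0}^kB_j(q,\dots,q),
\]
where $B_j$ is a continuous $j$--linear map. We call $B_k(q,\dots,q)$ its
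{\em leading form}.
\end{definition}

\begin{remarks}
1. A scalar polynomial is continuous in the norm of $C^N(M)$ for some $N$.

\noindent 2. For a fixed $q_0$, the polynomials $A(q)$ and $A(q_0+q)$ have
the same leading form.
\end{remarks}

\subsection{The Hadamard parametrix}\label{parametrix}
For $x,y\in X$ let $x_s$ ($0\le s\le1$) be the geodesic with $x_0=y$ and
$x_1=x$, and let $\Theta(x,y)>0$ be the Jacobian of $\exp_y$ at
$\exp_y^{-1}x$. The {\em Hadamard coefficients} of $P_q$ are given by
$u_0=\Theta^{-1/2}$ and
\begin{equation}\label{transport}
u_k(x,y)=-u_0(x,y)\int_0^1s^{k-1}\,
\frac{(P_qu_{k-1})(x_s,y)}{u_0(x_s,y)}\,ds,
\end{equation}
where $P_q$ acts in the first variable. They are smooth on $X\times X$ and
invariant under the diagonal action of $\G$. The formula makes sense for
complex $q$ as well.

Let $\chi_+^a$ be the distribution on $\R$ obtained from $s_+^a/a!$ by
analytic continuation in $a$. For $t>0$ put
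\[
E_k(t,r)=2^{-2k-1}\pi^{(1-n)/2}\,\chi_+^{k-(n-1)/2}(t^2-r^2).
\]
For real $q$ let $S(t,x,y)$ be the kernel of $\sin(t\sqrt{P_q})/\sqrt{P_q}$
on $X$. Hadamard's theorem states that, given $N$, for all large $K$
\begin{equation}\label{hadamard}
S(t,x,y)-\sum_{k=0}^Ku_k(x,y)E_k(t,r(x,y))\in
C^N\bigl((0,\infty)\times X\times X\bigr),
\end{equation}
and that all terms vanish for $r(x,y)>t$. See \cite{H} \S17.4 for the
construction, which allows terms of lower order, and \cite{Be} for its
validity for all times in the absence of conjugate points.

\begin{lemma}\label{leading}
The map $q\mapsto u_k\in C^\infty(X\times X,\C)$ is a polynomial of degree
at most $k$ with leading form
\[
u_0(x,y)\,\frac{(-1)^k}{k!}\Bigl(\int_0^1q(x_s)\,ds\Bigr)^k.
\]
\end{lemma}

\begin{proof}
We argue by induction, the case $k=0$ being clear. The right side of
(\ref{transport}) is a continuous linear function of
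$\Delta u_{k-1}+qu_{k-1}$. Hence $u_k$ has degree at most $k$, and only
$qu_{k-1}$ contributes to its leading form. Put
$Q(s)=\int_0^sq(x_\sigma)\,d\sigma$. The mean value of $q$ on the segment
from $y$ to $x_s$ is $Q(s)/s$. So the leading form of $u_k/u_0$ is
\[
-\int_0^1s^{k-1}Q'(s)\,\frac{(-1)^{k-1}}{(k-1)!}
\Bigl(\frac{Q(s)}s\Bigr)^{k-1}ds=\frac{(-1)^k}{k!}\,Q(1)^k.\qedhere
\]
\end{proof}

\section{Closed geodesics}\label{geodesics}

\subsection{Definitions}
Closed geodesics are oriented, have unit speed, and are considered up to a
shift of the parameter. They need not be primitive. The length of $\g$ is
denoted by $\ell(\g)$, and the set of closed geodesics of length $\ell$ by
$\GG_\ell$. The cardinality of $\GG_\ell$ is the {\em multiplicity} of
$\ell$. Since the flow is Anosov, there are constants $C,h$ such that
\begin{equation}\label{growth}
\#\{\g\mid \ell(\g)\le T\}\le Ce^{hT}\qquad(T>0)
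\end{equation}
(see \cite{KH}). In particular, the lengths form a discrete set.

\begin{definition}
The {\em period} of $q\in C^\infty(M,\C)$ over $\g$ is
\[
I_\g(q)=\int_0^{\ell(\g)}q(\g(s))\,ds.
\]
\end{definition}

\subsection{The manifold of geodesic loops}\label{loops}
Let $\LL$ be the quotient of $X\times(\G\setminus\{e\})$ by the action
$g'(x,g)=(g'x,g'g{g'}^{-1})$ of $\G$. The point $(x,g)$ represents the
geodesic loop in $M$ covered by the segment from $x$ to $gx$. Thus $\LL$ is
a disconnected covering space of $M$, and we give it the lifted metric. The
{\em length function}
\[
L(x,g)=r(gx,x)
\]
is smooth and bounded away from zero. It is proper, since $\G$ acts on $X$
properly and cocompactly.

By the first variation formula, a loop is a critical point of $L$ exactly
when its initial and final velocities agree. Hence the critical set is a
disjoint union of circles $C_\g$, one for each closed geodesic $\g$, formed
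by the loops which run along $\g$ from its various points. Let $H$ denote the
Hessian of $L$ on the normal space to $C_\g$, which has dimension $n-1$.

\begin{lemma}\label{positive}
The form $H$ is positive definite.
\end{lemma}

\begin{proof}
Let $(y,g)\in C_\g$ and $\ell=\ell(\g)$. Then $g$ translates a lift of $\g$
through $y$ by $\ell$. This lift is minimizing, so for $x\in X$ and $k\ge1$
\[
k\ell=r(g^ky,y)\le k\,r(gx,x)+2r(x,y).
\]
Letting $k\to\infty$ we obtain $L(x,g)\ge\ell$. Therefore $H\ge0$.

For a vector $Y$ normal to $\g$ at $y$, let $J$ be the Jacobi field along
$\g$ with $J(0)=J(\ell)=Y$. By the second variation formula,
$H(Y,Z)=\langle J'(\ell)-J'(0),Z\rangle$. If $Y$ is in the kernel of $H$,
then $J$ is a periodic normal Jacobi field. For an Anosov flow such a field
is zero.
\end{proof}

\section{Dynamical approach to isospectral sets}\label{dyn}

\subsection{Cohomological equation for potentials}
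We shall use the following known result (\cite{DS}; in negative curvature it
goes back to \cite{GK} and \cite{CS}).

\begin{theorem*}
If $q\in C^\infty(M)$ and $I_\g(q)=0$ for every closed geodesic $\g$, then
$q=0$.
\end{theorem*}

Its proof has two parts. By the smooth Liv\v sic theorem \cite{L},
\cite{dLMM}, the lift of $q$ to $SM$ is the derivative of a smooth function
along the flow. An energy identity on $SM$ then shows that a non--zero
function of the base point cannot be such a derivative.

For Theorem \ref{count} we need a quantitative form, due to Gou\"ezel and
Lefeuvre \cite{GL}. Their stability estimate, in the case of functions,
gives constants $C$ and $0<\theta<1$ such that for all $q\in C^\infty(M)$
\begin{equation}\label{stability}
\|q\|_{C^0}\le C\,\|q\|_{C^1}^{1-\theta}
\Bigl(\sup_\g\frac{|I_\g(q)|}{\ell(\g)}\Bigr)^{\theta}.
\end{equation}
We also need to pass from short closed orbits to all of them. Finite
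Liv\v sic theorems were introduced by S.~Katok \cite{K}; see \cite{GL} and
\cite{DDMO} for later versions. The next statement is of this kind, and we
include a proof of the form we use.

\begin{lemma}[Finite Liv\v sic Lemma]\label{finite}
There are constants $C,c>0$ with the following property. If $f\in C^1(SM)$
has zero integral over every closed orbit of length at most $T$, then for
every closed orbit $\g$
\[
\Bigl|\int_\g f\Bigr|\le Ce^{-cT}\|f\|_{C^1}\,\ell(\g).
\]
\end{lemma}

\begin{proof}
We may assume that $\|f\|_{C^1}=1$ and that $T$ is large. The flow is
transitive, so by \cite{Bo} there are an irreducible topological Markov chain
$(\Sigma,\sigma)$, a H\"older function $\tau>0$ on $\Sigma$, and a H\"older
map $\pi:\Sigma\to SM$ such that
$\varphi_{\tau(z)}\pi(z)=\pi(\sigma z)$. Moreover, the map
$(z,t)\mapsto\varphi_t\pi(z)$, $0\le t<\tau(z)$, is onto and
finite--to--one. Consequently every periodic sequence codes a closed orbit,
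and some multiple of every closed orbit is coded by a periodic sequence. Put
\[
\Phi(z)=\int_0^{\tau(z)}f(\varphi_t\pi(z))\,dt.
\]
There is $\vartheta<1$ such that $\Phi(z)-\Phi(z')=O(\vartheta^N)$ whenever
$z_i=z_i'$ for $|i|\le N$. Here and below the implied constants depend only
on the coding.

Consider the directed graph whose vertices are the admissible words of
length $2N$ and whose edges are the admissible words of length $2N+1$. Any
vertex can be reached from any other in at most $2N+N_0$ steps, where $N_0$
is the number of symbols. To an edge $e$ assign the value $\Phi_N(e)$ of
$\Phi$ at some sequence with central word $e$, and extend $\Phi_N$ to paths
additively. Closed paths of $p$ steps correspond to sequences of period $p$.
The value of $\Phi_N$ on such a path differs by $O(p\vartheta^N)$ from the
integral of $f$ over the corresponding closed orbit, whose length lies
between $p\min\tau$ and $p\max\tau$.

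Take the largest $N$ with $(4N+2N_0+1)\max\tau\le T$. Fix a vertex $o$, and
for each vertex $v$ choose paths $a_v$ from $o$ to $v$ and $b_v$ from $v$ to
$o$ of at most $2N+N_0$ steps. If $e$ is an edge from $v$ to $w$, the
hypothesis applies to the closed paths $a_veb_w$ and $a_wb_w$. So $\Phi_N$ is
$O(N\vartheta^N)$ on both, and subtracting we get
\[
\Phi_N(e)=\Phi_N(a_w)-\Phi_N(a_v)+O(N\vartheta^N).
\]
Summation over an arbitrary closed path of $p$ steps shows that the integral
of $f$ over the corresponding orbit is $O(pN\vartheta^N)$. Since $N$ is
comparable to $T$, the lemma follows.
\end{proof}

We say that a number $T$ {\em separates} a subspace $E\subset C^\infty(M)$
if the only $q\in E$ with $I_\g(q)=0$ for all $\ell(\g)\le T$ is $q=0$.

\begin{prop}\label{separate}
\begin{enumerate}
\item Every finite--dimensional subspace is separated by some $T$.
\item There is a constant $C_0$ such that $C_0\log\Lambda$ separates
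$E_\Lambda$ for all $\Lambda\ge2$.
\end{enumerate}
\end{prop}

\begin{proof}
The subspaces $\{q\in E\mid I_\g(q)=0\ {\rm for}\ \ell(\g)\le T\}$ decrease
with $T$, and by the Injectivity Theorem their intersection is zero. This
proves (1). For $q\in E_\Lambda$ the Sobolev inequality gives
\[
\|q\|_{C^1}\le C\|q\|_{H^{n+1}}\le C'\Lambda^{n+1}\|q\|_{C^0}.
\]
If the periods of $q$ vanish up to length $T$, then (\ref{stability}) and
Lemma \ref{finite} yield
\[
\|q\|_{C^0}\le C''\Lambda^{n+1}e^{-c\theta T}\|q\|_{C^0}.
\]
For $T=C_0\log\Lambda$ with $C_0$ large this forces $q=0$.
\end{proof}

\subsection{Finiteness via power sums of periods}
The spectrum does not give access to the individual periods, so
Proposition \ref{separate} cannot be applied to the difference of two
isospectral potentials. We shall apply it instead to the directions in which
an isospectral set could go to infinity. This is done in three stages.

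\medskip
\noindent(1) {\em The power sum formula}. For each length $\ell$ and each
$k$ we construct a spectral invariant which is a polynomial of degree at
most $k$ in $q$, and find its leading form.

\medskip
\noindent(2) {\em The vanishing result}. We show that finitely many of these
forms have no common zero in $E\otimes\C$ except the origin.

\medskip
\noindent(3) {\em Counting}. The common level sets of the invariants are then
bounded complex algebraic sets, and B\'ezout's theorem bounds the number of
their points.

\section{The power sum formula}\label{sums}

For a closed geodesic $\g$ of length $\ell$ define the weight
\begin{equation}\label{weight}
w_\g=\tfrac12\,\ell^{(1-n)/2}\int_{C_\g}u_0(gx,x)\,(\det H)^{-1/2}\,ds.
\end{equation}
It depends only on the metric, and it is positive by Lemma \ref{positive}.
Put
\[
p_{\ell,k}(q)=\sum_{\g\in\GG_\ell}w_\g\,I_\g(q)^k.
\]

\begin{theorem}\label{formula}
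For every length $\ell$ and every $k\ge0$ there is a scalar polynomial
$A_{\ell,k}$ on $C^\infty(M,\C)$ of degree at most $k$, with leading form
\[
\frac{(-1)^k}{2^k\,k!}\;p_{\ell,k}(q),
\]
which is constant on every isospectral set.
\end{theorem}

\begin{proof}
Choose $\rho\in C_c^\infty(0,\infty)$ equal to $1$ near $\ell$, whose
support contains no other length of a closed geodesic. For real $q$ and
$\mu>0$ put
\[
W(\mu)=\sum_j\int\rho(t)e^{-i\mu t}\,
\frac{\sin t\sqrt{\lm_j(q)}}{\sqrt{\lm_j(q)}}\,dt.
\]
The quotient is an entire function of $\lm_j(q)$, so non--positive
eigenvalues cause no difficulty. The series converges absolutely by Weyl's
law, and depends only on the spectrum. We shall show that as $\mu\to\infty$
\begin{equation}\label{expansion}
W(\mu)\sim e^{-i\mu\ell}\sum_{k=0}^\infty A_{\ell,k}(q)\,(i\mu)^{-k-1},
\end{equation}
with $A_{\ell,k}$ as stated. Since an asymptotic expansion determines its
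coefficients, this will prove the theorem.

\medskip
\noindent{\bf Step 1.} The number $W(\mu)$ is the trace of a smoothing
operator on $M$ whose kernel is
\[
\sum_{g\in\G}\int\rho(t)e^{-i\mu t}S(t,gx,y)\,dt.
\]
By finite propagation speed the sum is locally finite. We integrate over the
diagonal and substitute (\ref{hadamard}). The remainder is $C^N$ in $t$, and
contributes $O(\mu^{-N})$. The terms with $g=e$ contribute $O(\mu^{-N})$ as
well, since $E_\nu(t,0)$ is smooth for $t>0$. The other terms combine into
integrals over $\LL$. Let $a_\nu$ be the function $u_\nu(gx,x)$ on $\LL$.
Then for all large $K$
\begin{equation}\label{step1}
W(\mu)=\sum_{\nu=0}^K\int_\LL a_\nu
\Bigl(\int\rho(t)e^{-i\mu t}E_\nu(t,L)\,dt\Bigr)+O(\mu^{-N}).
\end{equation}
The integrands vanish outside the compact set where $L\le\max\supp\rho$.

\medskip
\noindent{\bf Step 2.} Let $\alpha=\nu-(n-1)/2$. For $t,L>0$ we have
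\[
\chi_+^\alpha(t^2-L^2)=(t+L)^\alpha\chi_+^\alpha(t-L).
\]
Expand $\rho(t)(t+L)^\alpha$ by Taylor's formula at $t=L$. The distribution
$s^j\chi_+^\alpha(s)$ is a constant multiple of $\chi_+^{\alpha+j}(s)$, whose
Fourier transform at $\mu>0$ is $(i\mu)^{-\alpha-j-1}$. Therefore
\begin{equation}\label{step2}
\int\rho(t)e^{-i\mu t}E_\nu(t,L)\,dt\sim
e^{-i\mu L}\sum_{j=0}^\infty b_{\nu,j}(L)\,(i\mu)^{-\alpha-j-1},
\end{equation}
uniformly for $L$ in compact subsets of $(0,\infty)$. The functions
$b_{\nu,j}$ are smooth, supported in $\supp\rho$, and independent of $q$, and
\[
b_{\nu,0}(L)=2^{-2\nu-1}\pi^{(1-n)/2}(2L)^\alpha\rho(L).
\]

\medskip
\noindent{\bf Step 3.} The critical set of $L$ in $L^{-1}(\supp\rho)$ is the
union of the circles $C_\g$, $\g\in\GG_\ell$. By Lemma \ref{positive} they
are all non--degenerate minima, so they contribute with the same phase. The
method of stationary phase in the $n-1$ normal variables gives, for smooth
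$\psi$ supported in $L^{-1}(\supp\rho)$,
\begin{equation}\label{step3}
\int_\LL e^{-i\mu L}\psi\sim e^{-i\mu\ell}
\Bigl(\frac{2\pi}{i\mu}\Bigr)^{(n-1)/2}
\sum_{m=0}^\infty D_m(\psi)\,(i\mu)^{-m}.
\end{equation}
Here the $D_m$ are distributions supported on these circles and depending
only on the metric, and
\[
D_0(\psi)=\sum_{\g\in\GG_\ell}\int_{C_\g}\psi\,(\det H)^{-1/2}\,ds.
\]
Combining (\ref{step1}), (\ref{step2}) and (\ref{step3}) we obtain
(\ref{expansion}) with
\begin{equation}\label{A}
A_{\ell,k}(q)=(2\pi)^{(n-1)/2}\sum_{\nu+j+m=k}
D_m\bigl(a_\nu\,b_{\nu,j}(L)\bigr).
\end{equation}
We take (\ref{A}) as the definition of $A_{\ell,k}$ for complex $q$.

By Lemma \ref{leading}, a term of (\ref{A}) with index $\nu$ is a polynomial
of degree at most $\nu$. So $A_{\ell,k}$ has degree at most $k$, and its
leading form comes from the single term $\nu=k$, $j=m=0$. This term equals
\[
\tfrac12\,\ell^{(1-n)/2}\Bigl(\frac\ell2\Bigr)^k
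\sum_{\g\in\GG_\ell}\int_{C_\g}a_k\,(\det H)^{-1/2}\,ds.
\]
At each point of $C_\g$ the mean value of $q$ along the loop is
$I_\g(q)/\ell$. Hence the leading form of $a_k$ on $C_\g$ is
$a_0\,(-I_\g(q)/\ell)^k/k!$, and (\ref{weight}) gives the required formula.
\end{proof}

\begin{remark}
The weights are proportional to the leading coefficients in the trace formula
of \cite{DG}. We use only their positivity. On a manifold with conjugate
points, Maslov factors may make geodesics of equal length cancel.
\end{remark}

\section{Leading forms of the invariants: the vanishing result}
\label{vanishing}

\subsection{Common zeros of the power sums}

\begin{lemma}\label{vandermonde}
Let $x_1,\dots,x_m\in\C$ and $w_1,\dots,w_m>0$. If $\sum_iw_ix_i^k=0$ for
$1\le k\le m$, then all the $x_i$ are zero.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_s$ be the distinct non--zero values among the $x_i$, and
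suppose that $s\ge1$. Let $W_a>0$ be the total weight of the value $y_a$.
Then $\sum_aW_ay_a^k=0$ for $1\le k\le s$. The matrix $(y_a^k)$ is
invertible, so all the $W_a$ vanish, which is a contradiction.
\end{proof}

Let $E$ be a finite--dimensional subspace separated by $T$, and let $m$ be
the largest multiplicity of a length $\ell\le T$. Denote by
\[
F=(A_{\ell,k})_{\ell\le T,\ 1\le k\le m}
\]
the corresponding finite collection of invariants.

\begin{prop}\label{null}
The forms $p_{\ell,k}$ with $\ell\le T$ and $1\le k\le m$ have no common zero
in $E\otimes\C$ other than $0$.
\end{prop}

\begin{proof}
Let $q$ be a common zero. Lemma \ref{vandermonde}, applied to each
$\GG_\ell$, shows that $I_\g(q)=0$ whenever $\ell(\g)\le T$. The same is then
true of the real and imaginary parts of $q$. They belong to $E$, and hence
vanish.
\end{proof}

\begin{corollary}\label{fibers}
For any $q_0\in C^\infty(M)$, every level set of $F$ in $q_0+E\otimes\C$ has
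at most $m^{\dim E}$ points.
\end{corollary}

\begin{proof}
Fix a norm on $E\otimes\C$. Suppose that $F(q_0+z_i)$ does not depend on $i$
and $|z_i|\to\infty$. Passing to a subsequence, we may assume that
$z_i/|z_i|$ tends to a unit vector $z$. By Theorem \ref{formula}, for
$\ell\le T$ and $1\le k\le m$
\[
\frac{(-1)^k}{2^k\,k!}\;p_{\ell,k}(z)
=\lim_{i\to\infty}|z_i|^{-k}A_{\ell,k}(q_0+z_i)=0.
\]
This contradicts Proposition \ref{null}. Thus each level set is a bounded
algebraic subset of a complex affine space, and so it is finite.

It is defined by equations of degree at most $m$ in $d=\dim E$ variables. Its
points remain isolated solutions when the equations are replaced by $d$
generic linear combinations of them. By B\'ezout's theorem their number is at
most $m^d$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{count}}
By Proposition \ref{separate}, some $T$ separates $E$. The map $F$ is
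constant on every isospectral set by Theorem \ref{formula}. So Corollary
\ref{fibers} proves Theorem \ref{main} with
\[
N(E)=m^{\dim E}.
\]

For $E=E_\Lambda$ we may take $T=C_0\log\Lambda$. Then
$m\le C\Lambda^{hC_0}$ by (\ref{growth}), and $\dim E_\Lambda\le C\Lambda^n$
by Weyl's law. Theorem \ref{count} follows.\qed

\begin{remarks}
1. A family of potentials depending polynomially or rationally on finitely
many parameters spans a finite--dimensional space. Hence Theorem \ref{main}
applies to it.

\noindent 2. Theorem \ref{main} remains true for an infinite--dimensional
$E$, provided the linear forms $p_{\ell,1}$ have a finite--dimensional common
kernel in $E$. Indeed, the difference of two isospectral potentials lies in
this kernel.

\noindent 3. Some hypothesis on the flow is needed. On a flat torus the
translates of a non--constant trigonometric polynomial are isospectral and
lie in a finite--dimensional space.
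\end{remarks}

\section{Infinite--dimensional families}\label{infinite}

\subsection{Rapidly convergent expansions}
Let $\phi_1,\phi_2,\dots$ be a sequence in $C^\infty(M)$ which is orthonormal
in $L^2(M)$, for example a basis of eigenfunctions of $\Delta$. Given numbers
$\omega_j\ge1$, let $\HH_\omega$ be the Hilbert space of real series
$q=\sum c_j\phi_j$ with
\[
\|q\|_\omega^2=\sum_j\omega_j^2c_j^2<\infty.
\]

\begin{theorem}\label{hilbert}
If the numbers $\omega_j$ grow fast enough, then
$\HH_\omega\subset C^\infty(M)$, and every isospectral family
$q_s\in\HH_\omega$, $0\le s\le1$, which is continuous in $L^2(M)$ is constant.
\end{theorem}

\begin{proof}
Let $V_d$ be the span of $\phi_1,\dots,\phi_d$, $\Pi_d$ the orthogonal
projection onto $V_d$, and $B_d$ the closed ball of radius $d$ in $V_d$.
Distances in $V_d$ are taken in $L^2$. By Corollary \ref{fibers} there is a
finite collection $F_d$ of the invariants $A_{\ell,k}$ whose level sets in
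$V_d$ are finite.

We claim that there is $\ep_d>0$ such that for every connected set
$Z\subset B_d$
\begin{equation}\label{small}
\diam F_d(Z)\le\ep_d\quad\Longrightarrow\quad\diam Z\le 1/d.
\end{equation}
Otherwise there are compact connected sets $Z_i\subset B_d$ of diameter
greater than $1/d$ with $\diam F_d(Z_i)\to0$. A subsequence converges in the
Hausdorff metric. The limit is connected, has diameter at least $1/d$, and
lies in a level set of $F_d$, which is impossible.

The map $F_d$ is continuous in the norm of $C^{k_d}(M)$ for some $k_d\ge d$.
Since $B_d$ is compact, there is $\delta_d>0$ such that
\begin{equation}\label{modulus}
|F_d(p+f)-F_d(p)|\le\ep_d/2\qquad{\rm for}\quad p\in B_d,\quad
\|f\|_{C^{k_d}}\le\delta_d.
\end{equation}
The growth condition in the theorem is
\[
\omega_j\ge2^j\,d\,\delta_d^{-1}\|\phi_j\|_{C^{k_d}}\qquad
{\rm for\ all}\quad d<j.
\]
If it holds and $\|q\|_\omega\le R\le d$, then $\Pi_dq\in B_d$ and
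$|c_j|\le d/\omega_j$. Hence
\begin{equation}\label{tail}
\|q-\Pi_dq\|_{C^{k_d}}\le\sum_{j>d}2^{-j}\delta_d\le\delta_d.
\end{equation}
In particular, $q$ is smooth.

Now suppose that $q_s$ is not constant. Its image then contains an arc, so we
may assume that $s\mapsto q_s$ is injective. The sets
$\{s\mid\|q_s\|_\omega\le R\}$, $R=1,2,\dots$, are closed and cover $[0,1]$.
By Baire's theorem one of them contains an interval. Let $Y$ be the image of
this interval. For $d\ge R$ the map $F_d$ is constant on $Y$. So
(\ref{modulus}) and (\ref{tail}) give $\diam F_d(\Pi_dY)\le\ep_d$, and by
(\ref{small}) we have $\diam\Pi_dY\le1/d$. Letting $d\to\infty$ we see that
$Y$ is a point, contrary to injectivity.
\end{proof}

\begin{remark}
For a basis of eigenfunctions, $\HH_\omega$ contains all the spaces
$E_\Lambda$ and is dense in $C^\infty(M)$. By another choice of the $\phi_j$
it can be made to contain any given countable set of smooth potentials.
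\end{remark}

\subsection{Variation of the coupling constant}
The next result involves no restriction on the potentials.

\begin{theorem}\label{coupling}
Let $\mathcal T\subset\R$ be an infinite set.
\begin{enumerate}
\item If $\Delta+tq$ and $\Delta+tq'$ have the same spectrum for every
$t\in\mathcal T$, then for every length $\ell$ the following measures on
$\R$ coincide:
\[
\sum_{\g\in\GG_\ell}w_\g\,\delta_{I_\g(q)}
=\sum_{\g\in\GG_\ell}w_\g\,\delta_{I_\g(q')}.
\]
\item Let $q_s\in C^\infty(M)$, $0\le s\le1$, be continuous in $C^0(M)$. If
for every $t\in\mathcal T$ the spectrum of $\Delta+tq_s$ does not depend on
$s$, then $q_s$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $A_{\ell,k}(tq)-A_{\ell,k}(tq')$ is a polynomial in $t$ with
infinitely many zeros. Hence its coefficient of $t^k$ vanishes, that is,
$p_{\ell,k}(q)=p_{\ell,k}(q')$. The two measures have finite support and the
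same moments, and (1) follows.

In the situation of (2), for $\g\in\GG_\ell$ the continuous function
$s\mapsto I_\g(q_s)$ takes its values in the finite set of periods of $q_0$
over $\GG_\ell$. So it is constant. Thus all periods of $q_s-q_0$ vanish, and
$q_s=q_0$ by the Injectivity Theorem.
\end{proof}

\begin{remark}
Proposition \ref{null} has an evident analogue on the whole space
$C^\infty(M,\C)$: the forms $p_{\ell,k}$ have no common zero except $0$. The
step which does not extend is Corollary \ref{fibers}. The terms of lower
degree in $A_{\ell,k}$ contain derivatives of $q$ whose order grows with $k$,
and in infinite dimension they need not be small compared with the leading
form. For this reason our argument leaves open whether, in the presence of
multiplicities, a whole isospectral set in $C^\infty(M)$ must be finite.
\end{remark}

\end{document}
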